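\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\BR{{\mathbb R}}
\def\BC{{\mathbb C}}
\def\E{{\mathrm e}}
\def\p{\partial}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\la{\lambda}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\ov{\overline}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Unique Continuation for Pairs of Solutions\\ of the Degasperis--Procesi Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two different smooth solutions of the Degasperis--Procesi equation may coincide
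outside a bounded interval for as long as both exist, and every solution of class
$H^s$, $s>3/2$, is a limit of such pairs. Hence the unique continuation theorem of
Linares and Ponce, in which one of the two solutions is zero, does not extend to
general pairs. Global smooth solutions that coincide on a half-line are constructed
as well. For rapidly decreasing solutions with positive momentum, unique
continuation is shown to hold. Finally, it is disproved for all the $b$-equations
with $b<1$.
\end{abstract}

\noindent\emph{Mathematics Subject Classification:} 35B60; 35Q53; 37K35; 34B20.

\section{Introduction}\label{Intro}

An evolution equation has the (local) unique continuation property if any two
solutions that agree on a nonempty open subset of space-time are identical. This
property is known for the Korteweg--de Vries equation \cite{SaSc}, for the
Benjamin--Ono equation \cite{KPV} and for a number of other nonlocal models
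\cite{KPPV}; see the survey \cite{LP2}. Much less is known for the $b$-equations
\begin{gather}\label{beq}
u_t+uu_x+\p_x\big(1-\p_x^2\big)^{-1}\Big(\frac b2u^2+\frac{3-b}2u_x^2\Big)=0,
\qquad x\in\BR,
\end{gather}
which include the Camassa--Holm equation ($b=2$) and the Degasperis--Procesi (DP)
equation ($b=3$). Linares and Ponce \cite{LP1} proved that, for $0\le b\le3$, a
solution of \eqref{beq} vanishing on an open set is zero. Related results on the
support and decay of a single solution are given in \cite{Fr,He,HMPZ}, and the
special role of the value zero is examined in \cite{HLP}. The argument of \cite{LP1}
rests on the sign of the nonlocal term, which is lost for the difference of two
solutions. The statement for pairs was therefore left open (see the discussions in
\cite{LP1,KPPV}).

In this paper we settle the question for the DP equation \cite{DP}
\begin{gather}\label{DP}
m_t+um_x+3u_xm=0,\qquad m:=u-u_{xx},
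\end{gather}
where $m$ is called the momentum. The answer is negative, even for infinitely smooth
and exponentially decaying solutions. We construct one-parameter families of
solutions whose differences have compact support in $x$ at every time, and we show
that such families occur arbitrarily close to any given solution
(Theorem~\ref{TmMain}). We also construct global solutions that agree on a half-line
for all $t\ge0$ (Theorem~\ref{TmGlob}). Their momenta change sign only once. On the
other hand, two Schwartz solutions with positive momenta are identical as soon as
$u$, $u_x$ and $u_{xx}$ agree at one point during some interval of time
(Theorem~\ref{TmPos}). The equations \eqref{beq} with $b<1$ are dealt with in
Theorem~\ref{Tmb}. No claim is made about the other values of $b$ or about the periodic problem.

Equation \eqref{DP} is the compatibility condition \cite{DHH} of the auxiliary
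equations
\begin{gather}
L\psi=zm\psi,\qquad L:=\p_x-\p_x^3,\label{sp}\\
\psi_t=z^{-1}(\psi-\psi_{xx})+u_x\psi-u\psi_x.\label{tp}
\end{gather}
The Weyl functions of \eqref{sp} and their evolution were studied, for $m$ a finite
sum of point masses, by Lundmark and Szmigielski \cite{LS1,LS2}. Masses of both signs
were considered by Szmigielski and Zhou \cite{SZ1,SZ2}, who drew attention to
\emph{anti-resonances}, that is, to pairs of eigenvalues $\la$ and $-\la$. The
simplest anti-resonant solution is the symmetric peakon--antipeakon pair (see
\cite{Lu})
\begin{gather*}
u(x,t)=\big(\E^{-|x-t|}-\E^{-|x+t|}\big)\big/\big(1-\E^{2t}\big),\qquad t<0.
\end{gather*}
It equals the peakon $\E^{-|x-t|}$ for $x<t$, so that a one-sided failure of unique
continuation for weak solutions can be read off from known formulas. These functions
have corners and do not belong to $H^{3/2}$. Our task is to produce anti-resonances
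for smooth momenta, and then to deform the momentum without changing the solution on
either side of its support.

Section~\ref{Prel} contains the facts on \eqref{DP}--\eqref{tp} that we need. The
counterexamples for the DP equation are constructed in Section~\ref{Comp}, positive
momenta are treated in Section~\ref{Pos}, and the case $b<1$ in Section~\ref{Trav}.

Throughout, $u$ and $m$ are real. A prime denotes the derivative in $x$, and
$H^s=H^s(\BR)$. A \emph{solution of class $H^s$} on $[0,T]$ is a solution of
\eqref{beq} in $C([0,T];H^s)\cap C^1([0,T];H^{s-1})$. It is called \emph{smooth} if
it is of class $H^s$ for every $s$. The letter $C$ stands for constants that may
change from line to line.

\section{Preliminaries}\label{Prel}

\subsection{Solutions of the DP equation}

We use two known results on the Cauchy problem for the DP equation.

\begin{Proposition}[\cite{Yin}]\label{PnLoc}
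Let $s>3/2$. Each initial value from $H^s$ generates a unique maximal solution of
class $H^s$, and the time of existence does not depend on $s$. If the solution exists
on $[0,T]$, then so do the solutions with nearby initial values, and they depend on
these values continuously in $C([0,T];H^s)$.
\end{Proposition}

The symmetry $u(x,t)\mapsto u(-x,-t)$ gives uniqueness backwards in time too.

\begin{Proposition}[\cite{LY}]\label{PnGlob}
Let the initial value be smooth, and suppose that for some $x_0$ the initial momentum
is nonpositive on $(-\infty,x_0]$ and nonnegative on $[x_0,\infty)$. Then the solution
exists for all $t\ge0$.
\end{Proposition}

For a smooth solution, define $q(x,t)$ by $q_t=u(q,t)$ and $q(x,0)=x$. Equation
\eqref{DP} gives
\begin{gather}\label{transp}
m(q(x,t),t)\,q_x(x,t)^3=m(x,0).
\end{gather}
On $[0,T]$, the function $q-x$ is bounded together with all its derivatives, and
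$q_x$ is bounded away from zero. Hence both the compactness of the support of $m$ and
the Schwartz class are preserved, uniformly in $t\in[0,T]$.

\subsection{Auxiliary linear equations}

For functions $\vp$ and $\psi$ of $x$ we put
\begin{gather}\label{form}
\br\vp\psi:=\vp\psi''-\vp'\psi'+\vp''\psi-\vp\psi,\qquad\text{so that}\qquad
\br\vp\psi'=-\vp L\psi-\psi L\vp.
\end{gather}
In particular, $\br\vp\psi$ is constant if $\vp$ and $\psi$ satisfy \eqref{sp} with
opposite values of $z$.

\begin{Notation}
The space $E=\ker L$ has the basis $e_-=\E^{-x}$, $e_0=1$, $e_+=\E^{x}$. Formula
\eqref{form} defines a nondegenerate symmetric bilinear form on $E$, with
$\br{e_+}{e_-}=2$, $\br{e_0}{e_0}=-1$ and all other products of basis vectors equal
to zero. Given a function $\psi$, we denote by the capital letter $\Psi(x)$ the
element of $E$ that has the same value and the same first two derivatives as $\psi$
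at the point $x$.
\end{Notation}

Set
\begin{gather}\label{v}
v(x):=\tfrac12\E^{x}e_--e_0+\tfrac12\E^{-x}e_+\in E,\qquad
\br vv=0,\qquad \br{v'}{v'}=-1.
\end{gather}
This is the function $\cosh(\,\cdot-x)-1$. Therefore $\br{v(x)}{\Psi(x)}=\psi(x)$ and
$\Psi'=-(L\psi)v$, and \eqref{sp} is equivalent to the system
\begin{gather}\label{sys}
\Psi'=-zm\br v\Psi v.
\end{gather}

Let $m$ be continuous and decay faster than any power of $|x|$. The Jost solutions
$\psi_R$ and $\psi_L$ of \eqref{sp} are defined by the Volterra equations
\begin{gather}\label{Jost}
\begin{aligned}
\psi_R(x,z)&=\E^{-x}+z\int_x^\infty(\cosh(x-y)-1)\,m(y)\psi_R(y,z)\,dy,\\
\psi_L(x,z)&=\E^{x}-z\int_{-\infty}^x(\cosh(x-y)-1)\,m(y)\psi_L(y,z)\,dy.
\end{aligned}
\end{gather}
The equation for $\E^x\psi_R$ has the kernel $\frac z2(1-\E^{x-y})^2m(y)$, so its
iterations converge, and $\psi_R$ is entire in $z$. The three functions
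$\E^x\psi_R$, $-\E^x\psi_R'$, $\E^x\psi_R''$ tend to $1$ as $x\to+\infty$ and, by
dominated convergence, have a common limit as $x\to-\infty$. A solution of \eqref{sp}
that is $o(\E^{-x})$ at $+\infty$ satisfies the homogeneous Volterra equation and
thus vanishes. The corresponding statements hold for $\psi_L$. Evaluating constant
products at infinity, we obtain
\begin{gather}
\br{\psi_R(z)}{\psi_R(-z)}=\br{\psi_L(z)}{\psi_L(-z)}=0,\label{iso}\\
\alpha(z):=\tfrac12\br{\psi_R(z)}{\psi_L(-z)}=\lim_{x\to-\infty}\E^x\psi_R(x,z).
\label{alpha}
\end{gather}

\begin{Remark}\label{RkOrd}
For $|z|\ge1$, the vector $(\psi,|z|^{-1/3}\psi',|z|^{-2/3}\psi'')$ satisfies a
linear system whose matrix is $O(|z|^{1/3})$. Hence the fundamental matrix of
\eqref{sp} on a fixed finite interval has order at most $1/3$ in $z$. The Jost
solutions and their first two derivatives at $x=0$ have order at most $2/3$, and so
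does $\alpha$. Indeed, $|z|\int_x^\infty|m|\,dy$ is bounded for $x=|z|^{1/3}$, so
$\psi_R$, $\psi_R'$ and $\psi_R''$ are bounded at that point, and they grow by a
factor of at most $C\exp(C|z|^{2/3})$ on the way to $x=0$.
\end{Remark}

\begin{Proposition}\label{PnTime}
If $u$ is a smooth solution of \eqref{DP} with Schwartz momentum, then $\psi_R$ and
$\psi_L$ satisfy \eqref{tp} for $z\ne0$.
\end{Proposition}

\begin{proof}
If $\psi$ satisfies \eqref{sp} for all $t$, direct calculation gives
\begin{gather*}
(L-zm)\psi_t=zm_t\psi,\qquad (L-zm)(\psi-\psi'')=-z(m''\psi+2m'\psi'),\\
(L-zm)(u\psi'-u'\psi)=z(um'+3u'm)\psi-m''\psi-2m'\psi'.
\end{gather*}
In view of \eqref{DP}, the difference of the two sides of \eqref{tp} again satisfies
\eqref{sp}. The map $t\mapsto m(\cdot,t)$ is continuously differentiable in $L^1$,
and so \eqref{Jost} shows that $\p_t\psi_R$ exists and is $o(\E^{-x})$ at $+\infty$.
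The right-hand side of \eqref{tp} is $o(\E^{-x})$ as well. Thus the difference
vanishes. The case of $\psi_L$ is the same.
\end{proof}

\section{DP equation with compactly supported momentum}\label{Comp}

Let $m$ be smooth with support in a finite interval $(x_-,x_+)$. Then
\begin{gather}\label{abc}
\Psi_R(x_-,z)=\alpha e_-+\beta e_0+\gamma e_+,\qquad
\Psi_L(x_+,z)=\alpha_*e_++\beta_*e_0+\gamma_*e_-,
\end{gather}
where the coefficients are entire in $z$ and do not depend on the choice of $x_\pm$.
The coefficient $\alpha$ is the function \eqref{alpha}.

\begin{Definition}
The Weyl functions of $m$ are $W=\beta/\alpha$ and $W_*=\beta_*/\alpha_*$.
\end{Definition}

Both are holomorphic at $z=0$ and vanish there. Now let $u$ be the smooth solution
with initial momentum $m$. Since $u=\frac12\E^{-|\cdot|}*m$ at each time, formula
\eqref{transp} shows that
\begin{gather}\label{tails}
u(x,t)=A(t)\E^x\quad\text{for } x\le q(x_-,t),\qquad
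u(x,t)=B(t)\E^{-x}\quad\text{for } x\ge q(x_+,t).
\end{gather}
The next proposition carries the evolution law for peakons \cite{LS1,SZ2} over to
smooth momenta.

\begin{Proposition}\label{PnEvol}
We have $W_t=z^{-1}W+2A$. If $W(0,z)=\sum_{k\ge1}w_k(0)z^k$, then
\begin{gather}\label{A}
A(t)=-\frac12\sum_{k\ge0}w_{k+1}(0)\frac{t^k}{k!}
\end{gather}
as long as the solution exists.
\end{Proposition}

\begin{proof}
Substitute $\psi_R=\alpha\E^{-x}+\beta+\gamma\E^x$ and $u=A\E^x$ into \eqref{tp}. We
obtain $\alpha_t=0$ and $\beta_t=z^{-1}\beta+2A\alpha$, which proves the first
statement. For the Taylor coefficients $w_k(t)$ of $W(t,z)$ it means that $w_1=-2A$
and $\p_tw_k=w_{k+1}$. Since $\alpha$ does not depend on $t$ and $\alpha(0)=1$, the
function $W$ is bounded on $[0,T]\times\{|z|\le\delta\}$ for some $\delta>0$. Thus
$|\p_t^kA|=|w_{k+1}|/2\le C\delta^{-k}$ on $[0,T]$, and $A$ is the sum of its Taylor
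series.
\end{proof}

\begin{Corollary}\label{CyTail}
Let $u$ and $\wt u$ be smooth solutions on $[0,T]$ with initial momenta supported in
$(x_-,x_+)$. If these momenta have the same function $W$, then $u=\wt u$ for
$x\le q(x_-,t)$, $0\le t\le T$. If they have the same function $W_*$, then $u=\wt u$
for $x\ge q(x_+,t)$, $0\le t\le T$.
\end{Corollary}

\begin{proof}
By \eqref{A}, the coefficient $A$ is the same for both solutions. So is the curve
$q(x_-,t)$, since it satisfies $q_t=A(t)\E^q$. The second statement follows from the
first by the symmetry $u(x,t)\mapsto-u(-x,t)$, which interchanges $W$ and $W_*$.
\end{proof}

It remains to find different momenta with the same Weyl functions.

\begin{Definition}
A real number $\la\ne0$ is called resonant for $m$ if $\psi_L(x,\la)$ is a multiple
of $\E^{-x}$ for $x\ge x_+$.
\end{Definition}

By \eqref{iso} and \eqref{alpha}, we then have $\alpha(\la)=\alpha(-\la)=0$, which is
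an anti-resonance in the sense of \cite{SZ1}. The deformation below is a binary
Darboux transformation, and we write its matrix in the transfer function form of
\cite{SSR}. As with the B\"acklund transformations of related equations (see
\cite{RS}), it is accompanied by a change of the variable $x$. It is important here
that the construction is not affected by zeros of $m$.

\begin{Proposition}\label{PnDarb}
Let $\la$ be resonant for $m\in C_c^\infty(\BR)$. Then there are pairwise different
functions $m_\ve\in C_c^\infty(\BR)$, defined for small real $\ve$ and supported in a
common finite interval, with the following properties.
\begin{itemize}
\item[$(i)$] $m_\ve=m$ for $\ve=0$, and $m_\ve\to m$ with all derivatives as
$\ve\to0$. The function $m_\ve$ is obtained from $m$ by an increasing change of
variable and multiplication by a positive function.
\item[$(ii)$] All $m_\ve$ have the same Weyl function $W$.
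\item[$(iii)$] If $-\la$ is resonant for $m$ as well, then all $m_\ve$ also have the
same Weyl function $W_*$.
\end{itemize}
\end{Proposition}

\begin{proof}
We work on $[x_-,x_+]$. Put $\psi_1=\psi_L(\cdot,\la)$, $\psi_2=\psi_L(\cdot,-\la)$,
and introduce the row $p=(\psi_1,\psi_2)$ and the matrices
\begin{gather*}
\Lambda=\begin{bmatrix}\la&0\\0&-\la\end{bmatrix},\qquad
\sigma=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\Omega(x)=\ve^{-1}\sigma+\int_{x_-}^xm\,p^{\top}p\,dy.
\end{gather*}
For small $\ve\ne0$ the symmetric matrix $\Theta=\Omega^{-1}$ exists. It extends
smoothly to $\ve=0$, where $\Theta=0$. Let $F=(\Psi_1,\Psi_2)$, regarded as a map from
$\BC^2$ to $E$, and let $F^*\Psi=(\br{\Psi_1}\Psi,\br{\Psi_2}\Psi)^\top$. By
\eqref{sys}, $F'=-mvp\Lambda$. It follows that
\begin{gather}\label{ident}
F^*F+\Lambda\Omega+\Omega\Lambda=0,\qquad\text{that is,}\qquad
\Lambda\Theta=-\Theta\Lambda-\Theta F^*F\Theta.
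\end{gather}
Indeed, the first sum has zero derivative. It vanishes at $x_-$, where
$\Psi_1=\Psi_2=e_+$, because $\Lambda\sigma+\sigma\Lambda=0$. For $z\ne\pm\la$ we set
\begin{gather*}
D(x,z)=I+F\Theta(z+\Lambda)^{-1}F^*,\qquad D_0(x)=D(x,0).
\end{gather*}
In particular,
\begin{gather}\label{Dleft}
D(x_-,z)=I+\frac{2\ve z}{z^2-\la^2}\br{e_+}{\cdot\,}\,e_+,\qquad D_0(x_-)=I.
\end{gather}

Let $\Psi$ satisfy \eqref{sys}. Put $\zeta=(z+\Lambda)^{-1}F^*\Psi$,
$\Phi=D\Psi=\Psi+F\Theta\zeta$ and $n=F\Theta p^\top$. We have
\begin{gather*}
\zeta'=-m\psi p^\top,\qquad \Theta'=-m\Theta p^\top p\Theta,\qquad
\br v\Phi=\psi+p\Theta\zeta,
\end{gather*}
and therefore $\Phi'=-m(z\psi+p\Lambda\Theta\zeta)v-m\br v\Phi n$. From \eqref{ident}
and $\Lambda\zeta=F^*\Psi-z\zeta$ we get
$p\Lambda\Theta\zeta=zp\Theta\zeta-\br n\Phi$. Thus
\begin{gather}\label{Phi}
\Phi'=-zm\br v\Phi v+K\Phi,\qquad K\Phi:=m\big(\br n\Phi v-\br v\Phi n\big).
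\end{gather}
For $z=0$ this gives $D_0'=KD_0$. The operator $K$ is skew-symmetric and
$D_0(x_-)=I$, so $D_0$ preserves the form on $E$. Consequently,
\begin{gather}\label{hat}
\wh\Psi'=-zm\br w{\wh\Psi}w,\qquad\text{where}\quad
\wh\Psi:=D_0^{-1}D\Psi,\quad w:=D_0^{-1}v.
\end{gather}

Next we bring \eqref{hat} to the form \eqref{sys}. Since
$w'=D_0^{-1}(v'-m\br nv v)$, relations \eqref{v} yield $\br ww=0$ and
$\br{w'}{w'}=-1$. Write $w=w_-e_--w_0e_0+w_+e_+$. As $\ve\to0$, the curve $w$ tends to
$v$ with all derivatives, and so $w_0,w_\pm>0$ for small $\ve$. The equality
$\br ww=0$ reads $w_0^2=4w_-w_+$. It means that
\begin{gather*}
w(x)=w_0(x)\,v(X(x)),\qquad X:=\tfrac12\log(w_-/w_+).
\end{gather*}
Here $X$ tends to the identity with all derivatives as $\ve\to0$, and $X(x_-)=x_-$.
The equality $\br{w'}{w'}=-1$ now gives $w_0X'=1$. Define
\begin{gather}\label{meps}
m_\ve(X(x)):=m(x)/X'(x)^3,\qquad x_-\le x\le x_+,
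\end{gather}
and extend $m_\ve$ by zero. Then $(i)$ holds. By \eqref{hat}, the vector $\wh\Psi$, as
a function of $X$, satisfies \eqref{sys} with $m_\ve$ in place of $m$.

Since $\la$ is resonant, $\Psi_1(x_+)$ is a nonzero multiple of $e_-$. By
\eqref{iso}, $\br{\Psi_1}{\Psi_2}=0$. Hence $F(x_+)^*e_-=0$, and $D(x_+,z)e_-=e_-$
for all $z$. Thus the transformation $\Psi\mapsto\wh\Psi$ takes the right Jost
solution of $m$ to the right Jost solution of $m_\ve$. From \eqref{abc} and
\eqref{Dleft} we obtain
\begin{gather*}
\alpha_\ve=\alpha,\qquad \beta_\ve=\beta,\qquad
\gamma_\ve=\gamma+\frac{4\ve z\,\alpha(z)}{z^2-\la^2}.
\end{gather*}
The first two equalities prove $(ii)$. The third shows that different values of $\ve$
give different functions $m_\ve$.

Finally, let $-\la$ be resonant too. Then $\Psi_j(x_+)=c_je_-$ for $j=1,2$, and so
$F^*F=0$ at $x_+$. By \eqref{ident}, the diagonal of $\Omega(x_+)$ vanishes, that is,
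$\Theta(x_+)=\ve'\sigma$ for some number $\ve'$. Therefore
\begin{gather*}
D(x_+,z)=I+\frac{2\ve'c_1c_2z}{z^2-\la^2}\br{e_-}{\cdot\,}\,e_-,\qquad D_0(x_+)=I.
\end{gather*}
By \eqref{Dleft}, the transformation takes the left Jost solution of $m$ to that of
$m_\ve$. The last formula shows that $\alpha_*$ and $\beta_*$ do not change, which
proves $(iii)$.
\end{proof}

Now we show that the hypothesis of $(iii)$ can be met by an arbitrarily small
perturbation of any momentum.

\begin{Proposition}\label{PnRes}
Let $m\in C_c^\infty(\BR)$. There are functions $m_j\in C_c^\infty(\BR)$ with
supports in a common finite interval, and numbers $\la_j>0$, such that $m_j\to m$
with all derivatives and both $\la_j$ and $-\la_j$ are resonant for $m_j$.
\end{Proposition}

\begin{proof}
Take $\la_j\to\infty$. To the right of the support of $m$, the solutions
$\psi_L(\cdot,\la_j)$ and $\psi_L(\cdot,-\la_j)$ coincide with nonzero real elements
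$P_j$ and $Q_j$ of $E$, and $\br{P_j}{Q_j}=0$ by \eqref{iso}. After multiplying $P_j$
by nonzero constants and passing to a subsequence, we may assume that $P_j$ tends to
some $P\in E$, and that $P$ and all $P_j$ are positive on an interval $[c,d]$ lying to
the right of the support of $m$.

Choose a smooth function $\chi$ equal to $1$ near $c$ and to $0$ near $d$, and a real
function $\eta\in C_c^\infty((c,d))$, $\eta\not\equiv0$. For $\tau\ge0$ define, on
$[c,d]$,
\begin{gather*}
r=\exp\big(\tfrac12\chi\log P_j-\tfrac12(1-\chi)x+\tau\eta\big),\qquad
g=r^{-2}L\big(r^2\big).
\end{gather*}
We have $r^2=P_j$ near $c$ and $r^2=\E^{-x}$ near $d$, and so
$g\in C_c^\infty((c,d))$. For any function $k$,
\begin{gather}\label{rk}
\br{r^2}{rk}=r^3\big(k''-k+3(r''/r)k\big).
\end{gather}
Hence $k=Q_j/r$ satisfies
\begin{gather}\label{k}
k''=(1-3r''/r)k
\end{gather}
near $c$. We continue it to a nontrivial solution of \eqref{k} on $[c,d]$. Then
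$\br{r^2}{rk}\equiv0$, and differentiation of this equality by \eqref{form} gives
\begin{gather}\label{pair}
L\big(r^2\big)=g\,r^2,\qquad L(rk)=-g\,rk.
\end{gather}

Near $d$, equation \eqref{k} is $k''=k/4$. Thus $rk$ is a multiple of $\E^{-x}$ there
if $k'(d)=-k(d)/2$. To arrange this, introduce the Pr\"ufer angle $\theta$ by
$k=\varrho\sin\theta$, $k'=\varrho\cos\theta$, where $\varrho>0$ and
$\theta(c)\in[0,2\pi)$. The value $\theta(c)$ does not depend on $\tau$, and
$\theta(d)$ is continuous in $\tau$. For $\tau=0$, the coefficient in \eqref{k} is
bounded uniformly in $j$, and so is $\theta(d)$. As $\tau\to\infty$, we have
$r''/r=\tau^2\eta'^2+O(\tau)$ uniformly in $j$. By Sturm's comparison theorem, applied
on an interval where $\eta'\ne0$, the number of zeros of $k$ tends to infinity
uniformly in $j$. Since $\theta$ crosses multiples of $\pi$ only upwards,
$\theta(d)\to+\infty$ uniformly in $j$. Therefore there is a bounded sequence
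$\tau_j$ for which $\cot\theta(d)=-1/2$.

The corresponding functions $g=g_j$ are bounded in every $C^N$. Put
$m_j=m+g_j/\la_j$. Then $m_j\to m$ with all derivatives. By \eqref{pair}, the left
Jost solutions of $m_j$ at $z=\la_j$ and $z=-\la_j$ are proportional on $[c,d]$ to
$r^2$ and $rk$, respectively. Both are multiples of $\E^{-x}$ for $x\ge d$.
\end{proof}

We arrive at the main result of the paper.

\begin{Theorem}\label{TmMain}
Let $u$ be a solution of the DP equation of class $H^s$, $s>3/2$, on $[0,T]$, and let
$\delta>0$. Then there are a number $R$ and pairwise different smooth solutions
$u^\ve$ $(|\ve|<\ve_0)$ on $[0,T]$, with compactly supported momenta, such that
\begin{gather*}
\sup_{0\le t\le T}\|u^\ve(\cdot,t)-u(\cdot,t)\|_{H^s}<\delta,\\
u^\ve(x,t)=u^0(x,t)\qquad\text{for all}\quad |x|\ge R,\quad 0\le t\le T,\quad
|\ve|<\ve_0.
\end{gather*}
In particular, the DP equation does not have the unique continuation property in any
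of the classes $H^s$, $s>3/2$, nor in the class of smooth solutions.
\end{Theorem}

\begin{proof}
The functions $(1-\p_x^2)^{-1}m$ with $m\in C_c^\infty(\BR)$ are dense in $H^s$. By
Proposition~\ref{PnRes}, they remain dense if we require that $m$ have two resonant
values $\pm\la$. Using Proposition~\ref{PnLoc}, choose such an $m$ whose solution
exists on $[0,T]$ and stays within $\delta/2$ of $u$. Let $u^\ve$ be the solution
with the initial momentum $m_\ve$ from Proposition~\ref{PnDarb}. For small $\ve$ it
exists on $[0,T]$, is smooth, and stays within $\delta$ of $u$. All $m_\ve$ have the
same $W$ and $W_*$, and Corollary~\ref{CyTail} completes the proof.
\end{proof}

If coincidence is required on one side only, one resonant value is enough, and the
solutions can be taken global.

\begin{Theorem}\label{TmGlob}
There are pairwise different smooth solutions $u^\ve$ $(|\ve|<\ve_0)$ of the DP
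equation, defined for all $t\ge0$, and a continuous function $a(t)$, such that
$u^\ve(x,t)=u^0(x,t)$ for all $x\le a(t)$, $t\ge0$. The momentum of each $u^\ve$ has
compact support and changes sign once.
\end{Theorem}

\begin{proof}
Let $f\in C_c^\infty(\BR)$ be odd, nonnegative for $x>0$ and not identically zero. The
function $f_1=\frac12\E^{-|\cdot|}*f$ is odd and positive for $x>0$, and it equals
$\kappa\E^{-x}$ for large $x$, where $\kappa>0$. Hence $\vp(x)=\int_x^\infty f_1\,dy$
is even and positive, $\vp=\kappa\E^{-|x|}$ for large $|x|$, and $L\vp=-f$. Put
$m=f/\vp$. Then $\vp=\kappa\psi_L(\cdot,-1)$, so that $\la=-1$ is resonant for $m$.

By \eqref{meps}, the function $m_\ve$ is nonpositive to the left of $X(0)$ and
nonnegative to the right of it. The corresponding solutions are global by
Proposition~\ref{PnGlob}. By Proposition~\ref{PnDarb}$(ii)$ and
Corollary~\ref{CyTail}, they coincide for $x\le a(t):=q(x_-,t)$.
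\end{proof}

\begin{Remark}
In both theorems the solutions coincide in a region where the momentum vanishes and
$u$ has the form \eqref{tails}. They do not vanish on any open set, by \cite{LP1}. We
do not know whether two different smooth solutions can agree on an open set on which
$m\ne0$.
\end{Remark}

\section{DP equation with positive momentum}\label{Pos}

A positive momentum has no anti-resonances. For point masses this follows from the
description of the spectrum in \cite{LS2}. We need the following version, which has a
short direct proof.

\begin{Proposition}\label{PnAlpha}
Let $m\ge0$ be continuous and decay faster than any power of $|x|$. Then
\begin{gather}
|\alpha(z)|\ge1\qquad\text{for}\quad\operatorname{Re}z\ge0,\label{al1}\\
0<\psi_R(0,z)\psi_L(0,-z)\le2\alpha(z)\qquad\text{for}\quad z\ge0.\label{al2}
\end{gather}
\end{Proposition}

\begin{proof}
Let $\psi=\psi_R(\cdot,z)$ and $\operatorname{Re}z\ge0$. By \eqref{form},
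$\br\psi{\ov\psi}'=-2(\operatorname{Re}z)m|\psi|^2\le0$. Since $\br\psi{\ov\psi}$
tends to zero at $+\infty$, it is nonnegative. For $N=|\psi|^2$, on the largest
interval $(x_1,\infty)$ where $\psi\ne0$, we obtain
\begin{gather*}
N''=\br\psi{\ov\psi}+3|\psi'|^2+N\ge\frac{3N'^2}{4N}+N.
\end{gather*}
In terms of $r=N^{1/4}$ this is $r''\ge r/4$. Thus $(r'+r/2)\E^{-x/2}$ is
nondecreasing. It tends to zero at $+\infty$, and so $r'+r/2\le0$. Hence
$\E^x|\psi|=\E^xr^2$ is nonincreasing, with the limit $1$ at $+\infty$. It follows that
$x_1=-\infty$ and $\E^x|\psi|\ge1$ on $\BR$. Now \eqref{al1} follows from
\eqref{alpha}.

For $z\ge0$, equations \eqref{Jost} show that $\psi=\psi_R(\cdot,z)$ and
$\vp=\psi_L(\cdot,-z)$ satisfy
\begin{gather}\label{signs}
\psi''\ge\psi>0,\qquad \psi'<0,\qquad \vp''\ge\vp>0,\qquad \vp'>0.
\end{gather}
Therefore $2\alpha=\psi\vp''-\psi'\vp'+(\psi''-\psi)\vp\ge\psi\vp$.
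\end{proof}

In the next two propositions, $m$ and $\wt m$ are everywhere positive Schwartz
functions, and a tilde marks the objects associated with $\wt m$. The vectors
$\Psi_R$, $\Psi_L$ and $\wt\Psi_R$ are taken at $x=0$.

\begin{Proposition}\label{PnLine}
If $\Psi_R(z)$, $\Psi_L(z)$ and $\wt\Psi_R(z)$ are linearly dependent for all $z$,
then $\wt\Psi_R(z)$ is proportional to $\Psi_R(z)$ for all $z$.
\end{Proposition}

\begin{proof}
The vectors $\Psi_R(z)$ and $\Psi_L(z)$ are independent for every $z$. Otherwise
\eqref{iso} and \eqref{alpha} would give $\alpha(z)=\alpha(-z)=0$, contrary to
\eqref{al1}. Hence
\begin{gather}\label{comb}
\wt\Psi_R(z)=c_1(z)\Psi_R(z)+c_2(z)\Psi_L(z)
\end{gather}
with entire $c_1$ and $c_2$. Put
$\wh\alpha(z)=\frac12\br{\wt\Psi_R(z)}{\Psi_L(-z)}=c_1(z)\alpha(z)$. This is the
function \eqref{alpha} of the density equal to $m$ for $x<0$ and to $\wt m$ for $x>0$.
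A jump of the density at one point does not affect \eqref{Jost}--\eqref{alpha},
Remark~\ref{RkOrd} or the proof of Proposition~\ref{PnAlpha}, so all of them apply to
$\wh\alpha$.

Substitution of \eqref{comb} into $\br{\wt\Psi_R(z)}{\wt\Psi_R(-z)}=0$ gives
$\wh\alpha(z)c_2(-z)+\wh\alpha(-z)c_2(z)=0$. Thus the meromorphic function
$h=c_2/\wh\alpha$ is odd. By \eqref{al1} it has no poles for $\operatorname{Re}z\ge0$,
and so it is entire. Consider the odd entire function
\begin{gather*}
H(z):=h(z)\psi_L(0,z)\psi_L(0,-z)
=\frac{\wt\psi_R(0,z)\psi_L(0,-z)}{\wh\alpha(z)}
-\frac{\psi_R(0,z)\psi_L(0,-z)}{\alpha(z)},
\end{gather*}
where the second equality follows from \eqref{comb}. By \eqref{al2}, $|H|\le2$ on the
positive half-axis, and hence on $\BR$. By Remark~\ref{RkOrd}, $H$ is an entire
quotient of functions of order at most $2/3$, and so its own order is at most $2/3$.
The Phragm\'en--Lindel\"of principle in the upper and lower half-planes shows that $H$
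is bounded. Being odd, it is zero. Since $\psi_L(0,0)=1$, we have $h=0$ and $c_2=0$.
\end{proof}

The following statement is of Borg--Marchenko type. Results of this kind for
higher-order equations are classical (see \cite{Yu}), and we use the standard device
of comparing two fundamental matrices along a ray (cf.\ \cite{Be}).

\begin{Proposition}\label{PnBM}
If $\wt\Psi_R(z)$ is proportional to $\Psi_R(z)$ for all $z>0$, then $m=\wt m$ on
$[0,\infty)$.
\end{Proposition}

\begin{proof}
Put $z=\rho^3$ with $\rho\ge1$, $\mu=m^{1/3}$ and $\xi(x)=\int_0^x\mu\,dy$. For a
solution $\psi$ of \eqref{sp}, the vector $y=(\psi,-\psi'/\rho,\psi''/\rho^2)^\top$
satisfies
\begin{gather}\label{y}
y_1'=-\rho y_2,\qquad y_2'=-\rho y_3,\qquad y_3'=-\rho\mu^3y_1-y_2/\rho.
\end{gather}
Let $U(x)$ be the fundamental matrix of \eqref{y} with $U(0)=I$. Below, the constants
do not depend on $\rho$ and are uniform for $x$ in bounded subsets of $[0,\infty)$.

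The coefficient of $\rho$ in \eqref{y} has the eigenvalues $-\mu$ and
$\mu\E^{\pm\pi\mathrm i/3}$, and it is diagonalized by a smooth matrix that does not
depend on $\rho$. Gronwall's inequality gives
\begin{gather}\label{U1}
\|U(x)\|\le C\E^{\rho\xi(x)/2},\qquad \big\|U(x)^{-1}\big\|\le C\E^{\rho\xi(x)}.
\end{gather}
For $\psi=\psi_R$, the entries of $y$ are positive by \eqref{signs}. Hence
$S=\mu^2y_1+\mu y_2+y_3$ is comparable with $|y|$, and \eqref{y} gives
$-S'\ge(\rho\mu-C)S$. So the unit vector $\omega=y(0)/|y(0)|$ satisfies
\begin{gather}\label{U2}
|U(x)\omega|\le C\E^{-\rho\xi(x)}.
\end{gather}
By assumption, the same vector $\omega$ serves for $\wt m$.

Fix $x$ and $\wt x$ with $\xi(x)=\wt\xi(\wt x)=:\xi$, and write $U=U(x)$,
$\wt U=\wt U(\wt x)$. Given a unit vector $f\in\BR^3$, decompose
$\wt U^{-1}f=c\,\omega+f^\perp$, where $f^\perp$ is orthogonal to $\omega$. Then
$|c|\le C\E^{\rho\xi}$. Since $\det\wt U=1$, we also have
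\begin{gather*}
|f^\perp|=\big|\big(\wt U^{-1}f\big)\times\omega\big|
=\big|\wt U^\top\big(f\times\wt U\omega\big)\big|\le C\E^{-\rho\xi/2}.
\end{gather*}
Together with \eqref{U1} and \eqref{U2}, these bounds give
$\big\|U\wt U^{-1}\big\|\le C$.

Let $Y(x,z)$ be the fundamental matrix for the vectors $(\psi,\psi',\psi'')^\top$,
with $Y(0,z)=I$, and put $G(z)=Y(x,z)\wt Y(\wt x,z)^{-1}$. We have shown that
$|G_{1j}(\rho^3)|\le C\rho^{1-j}$ for $j=1,2,3$. These entire functions have order at
most $1/3$, and an entire function of order less than $1/2$ that is bounded on a ray is
constant. Hence $G_{12}=G_{13}=0$. In other words,
$\psi(x,z)=G_{11}\wt\psi(\wt x,z)$ for any two solutions with the same initial data at
the origin. Taking $z=0$ and the solutions $e_0$ and $e_+$, we obtain $G_{11}=1$ and
$\wt x=x$.

Thus the inverse functions of $\xi$ and $\wt\xi$ agree on the common part of their
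domains. Each of them tends to infinity at the right end of its domain, and so the
domains are equal. Therefore $\xi=\wt\xi$ and $m=\wt m$ on $[0,\infty)$.
\end{proof}

\begin{Theorem}\label{TmPos}
Let $u$ and $\wt u$ be smooth solutions of the DP equation on $[0,T]$ whose initial
momenta are everywhere positive Schwartz functions. Suppose that, for some $x_0$ and
for all $t$ in an open interval $J\subset[0,T]$,
\begin{gather}\label{bd}
\p_x^ku(x_0,t)=\p_x^k\wt u(x_0,t),\qquad k=0,1,2.
\end{gather}
Then $u=\wt u$ on $\BR\times[0,T]$. In particular, this is so if $u=\wt u$ on a
nonempty open set.
\end{Theorem}

\begin{proof}
We may assume that $x_0=0$. By \eqref{transp}, the momenta remain positive Schwartz
functions. Differentiating \eqref{tp} in $x$ and using \eqref{sp}, we obtain
\begin{gather}\label{tsys}
\p_t\begin{bmatrix}\psi\\\psi'\\\psi''\end{bmatrix}
=\begin{bmatrix}z^{-1}+u_x&-u&-z^{-1}\\u&0&-u\\u_x+zum&0&-u_x\end{bmatrix}
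\begin{bmatrix}\psi\\\psi'\\\psi''\end{bmatrix}.
\end{gather}
By \eqref{bd}, the matrix in \eqref{tsys} is the same for $u$ and $\wt u$ at $x=0$,
$t\in J$. Its trace is $1/z$. Let $\Delta(t,z)$ be the Wronskian of $\psi_R$, $\psi_L$
and $\wt\psi_R$ at $x=0$. Proposition~\ref{PnTime} and Liouville's formula give
\begin{gather*}
\Delta(t,z)=\E^{(t-t_0)/z}\Delta(t_0,z),\qquad t,t_0\in J.
\end{gather*}
Both $\Delta(t,\cdot)$ and $\Delta(t_0,\cdot)$ are entire, whereas for $t\ne t_0$ the
exponential has an essential singularity at $z=0$. Hence $\Delta(t_0,z)\equiv0$. By
Propositions~\ref{PnLine} and~\ref{PnBM}, $m(x,t_0)=\wt m(x,t_0)$ for $x\ge0$.

In the same way, the Wronskian of $\psi_R$, $\psi_L$ and $\wt\psi_L$ vanishes at
$x=0$. The substitution $(x,z)\mapsto(-x,-z)$ replaces $m(x)$ by the positive function
$m(-x)$ in \eqref{sp} and interchanges the two Jost solutions. Therefore the same two
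propositions give $m(x,t_0)=\wt m(x,t_0)$ for $x\le0$. So
$u(\cdot,t_0)=\wt u(\cdot,t_0)$, and uniqueness for the Cauchy problem completes the
proof.
\end{proof}

\begin{Remark}
By the symmetry $u(x,t)\mapsto-u(-x,t)$, Theorem~\ref{TmPos} holds for negative
momenta too. Theorem~\ref{TmGlob} shows that it does not extend to Schwartz momenta
that are nonpositive on one half-line and nonnegative on the complementary one.
\end{Remark}

\section{Travelling waves for $b<1$}\label{Trav}

For $b<1$, unique continuation fails for a more elementary reason, and no auxiliary
linear system is needed. We join arcs of travelling waves at the level where the height
equals the speed, as was done for the Camassa--Holm equation in \cite{Le}. For $b<1$
the resulting waves are continuously differentiable.

\begin{Theorem}\label{Tmb}
For each $b<1$ there are $s>3/2$, $\ell>0$ and two different global solutions of
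\eqref{beq} of class $H^s$ that coincide for $|x-t|\ge\ell$.
\end{Theorem}

\begin{proof}
Let $V\in W^{2,p}(\BR)$ with $1<p\le2$. Then $V\in H^s$ for $s=5/2-1/p>3/2$. The
function $u=V(x-t)$ satisfies \eqref{beq} if
$(1-\p_x^2)(V^2/2-V)+\frac b2V^2+\frac{3-b}2V'^2=0$, that is, if
\begin{gather}\label{tw}
(V-1)(V-V'')+\frac{b-1}2\big(V^2-V'^2\big)=0\qquad\text{almost everywhere}.
\end{gather}
Differentiation shows that \eqref{tw} holds on any interval where $V\ne1$, $V'\ne0$ and
\begin{gather}\label{arc}
V'^2=V^2-\kappa|V-1|^{1-b}
\end{gather}
with a constant $\kappa$. Since $b<1$, the slope at the level $V=1$ is $\pm1$,
whatever $\kappa$ is.

The function $V^2(V-1)^{b-1}$ has a negative derivative on some interval
$(1,1+\delta)$. For $M$ in this interval and $\kappa=M^2(M-1)^{b-1}$, the right-hand
side of \eqref{arc} is positive on $[1,M)$ and has a simple zero at $M$. This gives an
upper arc of finite length, which leaves the level $1$ with slope $1$, has maximum
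$M$, and returns with slope $-1$. For $\kappa=1$, the right-hand side of \eqref{arc}
has one simple zero in $(0,1)$. This gives a lower arc, which leaves the level $1$ with
slope $-1$ and returns with slope $1$.

Join an upper arc with maximum $M_1$, the lower arc, and an upper arc with maximum
$M_2\ne M_1$, in this order, and place them over an interval $[-\ell,\ell]$. Put
$V(x)=\E^{\ell-|x|}$ for $|x|\ge\ell$. Then $V\in C^1(\BR)$ and \eqref{tw} holds. Near
each of the four junction points $x_j$ we have $|V''|\le C(1+|x-x_j|^{-b})$, and so
$V\in W^{2,p}(\BR)$ for some $p\in(1,2]$. The function $V(-x)$ has the same properties.
It differs from $V(x)$ because $M_1\ne M_2$. Thus $V(x-t)$ and $V(t-x)$ are the
required solutions.
\end{proof}

\end{document}
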